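\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}

\begin{document}
\title{A Greedy Proof that TDMA is Optimal for All-unicast TIM Exactly on Chordal Bipartite Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Yi, Sun, Jafar and Gesbert that the chordal bipartite topologies are exactly those on which TDMA attains the whole all-unicast degrees of freedom (DoF) region of topological interference management (TIM). The original proof passes through weakly chordal graphs, perfect graphs and their polytopes. We replace these by one induction, which builds a schedule packet by packet together with a decoding order certifying its optimality. The same proof gives the clique description of the region and the index coding version of the theorem.
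\end{abstract}

\section{Introduction}
Topological interference management (TIM) \cite{Jafar} asks how many degrees of freedom (DoF) a partially connected wireless network supports when its sources know only which links are present. Like its close relative, index coding \cite{BBJK}, it is unsolved in general, so it is useful to know when plain scheduling (TDMA) is enough. Maleki and Jafar \cite{MJ} showed that it is enough for the sum-DoF of one-dimensional convex networks. Yi, Sun, Jafar and Gesbert \cite{YSJG} then found the exact condition under which it is enough for every unicast message set: the topology must be chordal bipartite. Their theorem is the subject of this paper.

\subsection{The Proof through Perfect Graphs \cite{YSJG}}
The hard direction is to find an optimal schedule on a chordal bipartite topology. In \cite{YSJG}, the message conflict graph is identified with the square of the line graph of the topology, and three theorems are applied in turn.
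\begin{enumerate}
\item The square of the line graph of a weakly chordal graph is weakly chordal \cite{CST}.
\item Weakly chordal graphs are perfect \cite{Hayward}.
\item The clique and nonnegativity inequalities of a perfect graph define an integral polytope \cite{Lovasz,Chvatal}.
\end{enumerate}
A separate analysis of shortest cycles in the demand graph then shows that every clique inequality is an outer bound.

The closest graph theoretic work also relies on perfection. Abueida, Busch and Sritharan \cite{ABS} identify the maximal cliques of this conflict graph with chain subgraphs of the topology and deduce a min-max theorem. Kloks, Ung and Wang \cite{KUW} use totally balanced matrices to look for a largest chain subgraph, and appeal to 1) and 2) for the existence of a matching coloring. Direct constructions are known for the complementary problem, covering by chain subgraphs, in the smaller class of convex bipartite graphs \cite{YCM,KR}.

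\subsection{Doing Without Perfect Graphs}
One would like to remove a packet, schedule the others optimally, and put the packet back. An arbitrary optimal schedule may leave no room for it (Example \ref{ex:rule}). The remedy is to ask for more: \emph{for every destination at once, the packets that it hears should occupy as few slots as possible.} This stronger property survives insertion under a simple greedy rule.

\subsection{Summary of Contribution}
The contribution is this induction (Lemma \ref{lem:schedule}), which to our knowledge is new. It replaces all three theorems above. Its certificates are decoding orders, so the analysis of the demand graph also disappears.

We use two classical facts and include their short proofs. The first is the existence of a nest point, due to Brouwer and Kolen \cite{BK}, which we prove by the ordering argument of \cite{AF,HKS,Lubiw}. The second is the acyclic outer bound \cite{BBJK,Jafar}. For necessity we use two-slot schemes. The one for cycles with an odd number of sources is the multicast scheme used in \cite{YSJG}. The one for an even number follows the idea that \cite{YSJG} takes from \cite{CBIA} for time-varying channels. Our comparison with TDMA also repairs a count in \cite{YSJG} (Remark \ref{rem:count}). Beyond Fano's inequality and the capacity of the Gaussian channel, no outside result is assumed.

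\section{System Model}
The \emph{topology} $\Gc$ is a bipartite graph on sources $S_1,\dots,S_M$ and destinations $D_1,\dots,D_N$. We say that $D_j$ \emph{hears} $S_i$ if they are adjacent. Each edge may carry an independent message $W_{ji}$ from $S_i$ to $D_j$. The set of messages is $\Mc$. In the \emph{all-unicast} setting every edge carries one.

\subsection{Topological Interference Management Problem (TIM)}
At time $t$, Destination $D_j$ receives
\[
Y_j(t)=\sum_{i:\,D_j\text{ hears }S_i} h_{ji}X_i(t)+Z_j(t),
\]
where the complex inputs have power at most $P$ and $Z_j$ is white Gaussian noise of unit variance. The gains have magnitudes in a fixed interval bounded away from zero and infinity, and are constant in time until Section \ref{sec:time}. A destination knows the gains of its desired links. The sources know only $\Gc$, so the same encoders must work for all values of the gains. The DoF region is the closure of the set of limits, as $P\to\infty$, of achievable rate tuples divided by $\log P$.

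\subsection{Index Coding Problem (IC)}
An encoder that knows all messages broadcasts over a noiseless link of unit capacity. Each destination has as side information the messages of the sources it does \emph{not} hear. The capacity region is the closure of the set of achievable rate tuples.

\subsection{Key Definitions}
\begin{definition}[Chordal Bipartite]
$\Gc$ is chordal bipartite if it has no chordless cycle of length six or more.
\end{definition}

\begin{definition}[Conflict, Clique]
Two distinct messages conflict if the destination of one hears the source of the other. A clique is a set of pairwise conflicting messages.
\end{definition}

\begin{definition}[TDMA]
TDMA serves in each slot a set of messages with no conflict. Its region $\Tc$ is the convex hull of the indicator vectors of such sets, including the empty set. In index coding, each slot carries the sum of the scheduled symbols, and the scheme is called fractional coloring.
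\end{definition}

\begin{definition}[Chain]
A chain is a sequence of distinct messages in which the destination of each message hears the sources of all earlier ones. In particular, a chain is a clique.
\end{definition}

\section{Main Result}
We prove the following theorem of \cite{YSJG}.

\begin{theorem}\label{thm:tim}
The all-unicast DoF region of TIM equals $\Tc$ if and only if $\Gc$ is chordal bipartite. In that case, for every message set $\Mc$, both the DoF region and $\Tc$ are equal to
\[
\Kc=\Big\{d\in\mathbb{R}_+^{\Mc}:\ \sum_{m\in Q}d_m\le 1\text{ for every clique }Q\Big\}.
\]
\end{theorem}

The proof is in Section \ref{sec:main}. It inserts packets one at a time, and prefers to reuse a slot already heard by the destination that hears the new packet and as little else as possible. The next example shows why the preference matters.

\begin{example}\label{ex:rule}
For $i=1,\dots,4$, let $S_i$ send one packet, named $i$, to $D_i$. Let $D_2$ also hear $S_1$ and $S_3$, and let $D_4$ also hear $S_3$. The conflicts form the path $1-2-3-4$. Insert the packets in the order $4,3,1,2$. Packets $4$ and $3$ open two slots, and packet $1$ fits in either. If it joins $4$, then packet $2$ needs a third slot. Our rule makes it join $3$, because $D_2$ hears both. Packet $2$ then joins $4$.
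\end{example}

The same proof gives the index coding theorem of \cite{YSJG}.

\begin{theorem}\label{thm:ic}
The all-unicast capacity region of index coding equals $\Tc$ if and only if $\Gc$ is chordal bipartite. In that case, for every message set $\Mc$, both the capacity region and $\Tc$ are equal to $\Kc$.
\end{theorem}

\section{Conclusion}
On a chordal bipartite topology, a greedy schedule uses no more slots than there are packets in some chain, and no code delivers a chain faster than one packet per slot. This accounts for the optimality of TDMA. The perfection of the conflict graph and the integrality of its clique polytope, which were the inputs of the earlier proof, are now consequences: the first of Lemma \ref{lem:schedule}, and the second of $\Kc=\Tc$.

\section{Proofs}
\subsection{Preliminaries}
We first state the two classical facts, which are proved in Sections \ref{sec:nest} and \ref{sec:chain}. A family of sets is \emph{nested} if any two members are comparable by inclusion.

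\begin{lemma}[Nest point \cite{BK}]\label{lem:nest}
Let $\Gc$ be chordal bipartite and let $U$ be a nonempty set of sources. For a destination $D$, let $U_D$ be the set of sources in $U$ that $D$ hears. There is an $s\in U$ such that the sets $U_D$ containing $s$ are nested.
\end{lemma}

\begin{lemma}[Acyclic bound \cite{BBJK,Jafar}]\label{lem:chain}
For any topology, the messages of a chain have total DoF at most $1$ in TIM, and total rate at most $1$ in index coding.
\end{lemma}

A \emph{packet} is a copy of a message, with the same source and destination. Conflicts and chains are defined for packets as for messages, so two copies of one message conflict. A \emph{schedule} of a finite set $V$ of packets is a partition of $V$ into \emph{slots}, none containing two conflicting packets. The \emph{view} of a destination is the set of packets in $V$ whose sources it hears. We also count $V$ itself as a view. The following lemma, proved in Section \ref{sec:schedule}, is the main step.

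\begin{lemma}\label{lem:schedule}
If $\Gc$ is chordal bipartite, every finite set $V$ of packets has a schedule in which each view $F$ contains a chain that meets every slot met by $F$.
\end{lemma}

\subsection{Proofs of Theorem \ref{thm:tim} and Theorem \ref{thm:ic}}\label{sec:main}
Let $\Dc$ be the DoF region or the capacity region, as appropriate.

{\bf Sufficiency:}
Clearly $\Tc\subseteq\Dc$ and $\Tc\subseteq\Kc$. Conversely, let $d$ lie in $\Dc$ or in $\Kc$. Then $d$ sums to at most $1$ on every chain, by Lemma \ref{lem:chain} in the first case and because chains are cliques in the second.

Fix a positive integer $q$, and let $V$ consist of $\lfloor qd_m\rfloor$ copies of each message $m$. The messages represented in a chain of packets themselves form a chain, so every chain in $V$ has at most $q$ packets. Lemma \ref{lem:schedule}, with $F=V$, gives a schedule with at most $q$ slots. Hence $(\lfloor qd_m\rfloor/q)_{m\in\Mc}\in\Tc$. Since $\Tc$ is closed, letting $q\to\infty$ gives $d\in\Tc$. Thus $\Dc=\Tc=\Kc$.

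{\bf Necessity:}
Suppose $\Gc$ has a chordless cycle of length $2n$, with $n\ge3$. Silence all sources off the cycle, and label its nodes so that $D_i$ hears $S_i$ and $S_{i+1}$, with indices modulo $n$. Let $S_i$ send one symbol over two slots along the vector
\[
v_i=\begin{cases}(1,1), & i<n,\ i\text{ odd},\\ (0,1), & i<n,\ i\text{ even},\\ (1,0), & i=n.\end{cases}
\]
Cyclically consecutive vectors are linearly independent, so each $D_i$ can null either of its two symbols and read the other.

If $n$ is odd, this gives $1/2$ DoF to each of
\[
W_{11},\ W_{22},\ \dots,\ W_{nn}.
\]
If $n$ is even, let $S_1$ instead send a symbol for $D_1$ in the first slot, when $S_2$ is silent, and a symbol for $D_n$ in the second, when $S_n$ is silent. This does not affect $D_2,\dots,D_{n-1}$. Addressing the symbol of $S_n$ to $D_{n-1}$, we give $1/2$ DoF to each of the $n+1$ messages
\[
W_{11},\ W_{22},\ \dots,\ W_{n-1,n-1},\ W_{n-1,n},\ W_{n1}.
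\]

In both cases the list has odd length $\ell$, and cyclically consecutive messages conflict. A TDMA slot serves at most $(\ell-1)/2$ of them, whereas we have achieved a total of $\ell/2$. So $\Dc\ne\Tc$.

For index coding, use the same vectors over $\mathbb{F}_2$, where they are still pairwise independent, and broadcast the sum of the transmissions. Each destination cancels the sources it does not hear and decodes as above. \hfill$\square$

\begin{remark}\label{rem:count}
For even $n$, the arXiv text of \cite{YSJG} bounds a TDMA slot on the cycle by $n/2$ messages, and concludes that $(1/3,\dots,1/3)\notin\Tc$. For $n=6$, however, every third edge gives a slot with four messages, and the three rotations of this slot achieve that tuple. Restricting to an odd cycle of conflicts avoids the difficulty.
\end{remark}

\subsection{Proof of Lemma \ref{lem:nest}}\label{sec:nest}
Delete the sources outside $U$. Number the nodes on each side $1,2,\dots$ so as to maximize the sum of $2^{i+j}$ over all edges $S_iD_j$, and compare nodes by their numbers. A node \emph{separates} two others if it is adjacent to exactly one of them. If $u<u'$ lie on the same side, then the highest node separating them, if any, is adjacent to $u'$. Otherwise, exchanging the numbers of $u$ and $u'$ would increase the sum.

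We claim that the lowest source $s_1$ is as required. If not, it is heard by destinations $r_1<r_2$ with incomparable neighborhoods. Choose $s_2$ heard by $r_1$ but not by $r_2$. For $k=2$ we now have sources $s_1<\dots<s_k$ and destinations $r_1<\dots<r_k$ with
\begin{equation}\label{eq:path}
r_b\text{ hears }s_a\iff |a-b|=1\ \text{ or }\ a=b=1.
\end{equation}
These nodes induce a path with ends $s_k$ and $r_k$. We show that it can be extended forever, which is absurd.

The node $r_k$ is adjacent to $s_{k-1}$ but not to $s_k$. Let $r_{k+1}$ be the highest node separating these two sources. It is adjacent to $s_k$ and not to $s_{k-1}$, so $r_{k+1}>r_k$. For $2\le a<k$ it does not separate $s_{a-1}$ from $s_a$, since $r_{a+1}$ was the highest node to do so. Thus it is adjacent to none of $s_1,\dots,s_{k-1}$. Choose $s_{k+1}$ in the same way with the two sides exchanged. If $s_{k+1}$ and $r_{k+1}$ were adjacent, they would close a chordless cycle of length $2k+2\ge6$. So \eqref{eq:path} holds for $k+1$. \hfill$\square$

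\subsection{Proof of Lemma \ref{lem:chain}}\label{sec:chain}
Let $m_1,\dots,m_k$ be a chain, and consider codes with vanishing error probability. Give an observer all messages outside the chain and a signal $Y$. For index coding, $Y$ is the broadcast. For TIM, the encoders must work in particular when $h_{ji}=h_i$ for all $j$. We reveal these gains and take $Y=\sum_{i=1}^M h_iX_i+Z$, with $Z$ distributed as $Z_j$.

Suppose the observer has recovered $m_{b+1},\dots,m_k$. The destination of $m_b$ hears the sources of $m_1,\dots,m_b$, so the observer knows all messages of the sources that this destination does not hear. In index coding, these are its side information. In TIM, subtracting the signals of those sources from $Y$ simulates its channel output. Either way, the observer can run its decoder and recover $m_b$.

The observer therefore recovers $m_k,\dots,m_1$ in turn, with vanishing error probability by the union bound. By Fano's inequality, their total rate is at most $1$ in index coding, and at most $\log(1+cP)$ in TIM, where $c$ does not depend on $P$. \hfill$\square$

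\subsection{Proof of Lemma \ref{lem:schedule}}\label{sec:schedule}
We use induction on $|V|$, the empty case being trivial. Write $H(p)$ for the view of the destination of packet $p$. Then $p\in H(p)$, and distinct packets $p,b$ conflict exactly when $p\in H(b)$ or $b\in H(p)$.

Apply Lemma \ref{lem:nest} to the sources of the packets in $V$, and let $x$ be a packet of the resulting source. The views containing $x$ are nested. Hence, for any view $F$ containing $x$ and any packet $b$,
\begin{equation}\label{eq:key}
x\in H(b)\ \text{ and }\ b\notin F\quad\Longrightarrow\quad F\subseteq H(b),
\end{equation}
since $b\in H(b)\setminus F$ rules out the opposite inclusion.

Schedule $V-x$ by induction. Its views are the sets $F-x$; let $C_F$ be the chain obtained in $F-x$. Call a slot \emph{blocked} if it holds a packet that conflicts with $x$. Insert $x$ as follows.
\begin{quote}
\emph{Take the smallest view that contains $x$ and meets an unblocked slot, and put $x$ in an unblocked slot that it meets. If there is no such view, open a new slot.}
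\end{quote}
The result is a schedule of $V$.

Fix a view $F$. The chain $C_F$ still suffices unless $x\in F$ and no other packet of $F$ shares the slot of $x$, so assume this is the case. Then every slot met by $F-x$ is blocked. Otherwise $F$ would contain the view selected by the rule, and with it another packet in the slot of $x$.

If $F\subseteq H(x)$, append $x$ to $C_F$ and we are done. Otherwise $H(x)\subset F$. Let
\[
B=\{b\in F\setminus H(x):\ x\in H(b)\},
\]
listed in increasing order of the nested views $H(b)$. Each of these views contains $H(x)$, by \eqref{eq:key} applied to $H(x)$. So the concatenation
\[
C_{H(x)},\ x,\ B
\]
is a chain in $F$, and it meets the slot of $x$.

Any other slot met by $F$ holds a packet $p\in F$ and, being blocked, a packet $b$ that conflicts with $x$ (possibly $b=p$). If $b\in H(x)$, then $C_{H(x)}$ meets this slot. If not, then $x\in H(b)$. In that case $b\in F$, for otherwise \eqref{eq:key} would make $p$ and $b$ two conflicting packets in one slot. So $b\in B$, and again the chain meets the slot. \hfill$\square$

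\subsection{Coherence Time}\label{sec:time}
As in \cite{YSJG}, Theorem \ref{thm:tim} remains true when the gains vary in time within the same bounds. TDMA is unaffected, and the proof of Lemma \ref{lem:chain} applies with $h_{ji}(t)=h_i(t)$. In the necessity proof, any two distinct vectors among $(1,1)$, $(0,1)$, $(1,0)$ give a $2\times2$ system that is triangular after reordering, with channel gains on the diagonal. In the all-unicast setting every link is desired, so the destination knows this system and can invert it with bounded noise amplification. The same DoF tuples are therefore achieved.

\end{document}
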